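# On the Soliton Gas in the Sawtooth Lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive the low temperature thermodynamics of the spin 1/2 Heisenberg sawtooth chain rigorously from its Hamiltonian. The free energy is that of an ideal gas of alternating kinks and antikinks with the exact antikink dispersion, up to a relative error smaller than every power of $T$. This holds in a weak magnetic field and may be differentiated. The susceptibility and specific heat behave as $T^{-3/4}e^{-\Delta/2k_BT}$ and $T^{-7/4}e^{-\Delta/2k_BT}$, with amplitudes fixed by the antikink energy $\Delta$ and its mass.

## I. INTRODUCTION

Thermal domain walls destroy order in one dimension, and they are commonly treated as an ideal gas. This picture can be tested in classical chains [1] and in chains solved by the Bethe ansatz [2]. For the quantum solitons of Shastry and Sutherland [3], which separate two dimer patterns, the evidence is variational or numerical [4].

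The sawtooth chain is a striking example. Its ground states are known and it has a gap [5]. Sen, Shastry, Walstedt and Cava (SSWC) [6], motivated by $YCuO_{2.5}$, and Nakamura and Kubo [7] found that its kinks cost no energy while its antikinks propagate. SSWC obtained the variational antikink energy $0.2192J$. They then assumed that there are no low-lying bound states and that the solitons do not interact, and computed the susceptibility with the approximate dispersion $J(5/4+\cos k)$. Nakamura and Kubo extracted $\Delta\simeq0.215J$ and a mass $m\simeq1.21/J$ from finite chains, and proposed an approximate Schottky form for the specific heat. Later studies of the spectrum, thermodynamics and dynamics [8–10] are numerical or approximate. We know of no proof of the low temperature law, even of its exponent.

Here we prove it. Let $\omega(q)$ be the exact lowest energy of an antikink of momentum $q$, defined by Eq. (2.6) below. In the convention of SSWC, $q=k-\pi$.

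**Theorem.** *(a) The function $\omega$ has its only minimum at $q=0$. It is analytic there, with $\omega=\Delta+q^2/2m+O(q^4)$, where $0<m<\infty$ and $3J/20<\Delta\le(5-\sqrt{17})J/4$.*

*(b) There is $h_0>0$ such that, as $T\to0$ and uniformly in $|\mu B|\le h_0J$, the free energy per triangle of the infinite chain, measured from the zero-field ground state, is*

$$f=-2k_BT\cosh\frac{\mu B}{k_BT}\left[\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{-\omega(q)/k_BT}\right]^{1/2}\left[1+O\!\left(e^{-\frac12(J/k_BT)^{1/3}}\right)\right].\tag{1.1}$$

*This formula may be differentiated any number of times, in the sense of Eq. (3.1). In particular, at $B=0$,*

$$\frac{k_BT\chi}{\mu^2}=2\left(\frac{mk_BT}{2\pi}\right)^{1/4}e^{-\Delta/2k_BT}\,[1+O(T)],\qquad \frac{C_V}{k_B}=\left(\frac{\Delta}{2k_BT}\right)^2\frac{k_BT\chi}{\mu^2}\,[1+O(T)].\tag{1.2}$$

The upper bound on $\Delta$ is that of SSWC. The main difficulty in (b) is that the limit of infinite length comes first, so that solitons are present at a finite density. We handle this by an exact renewal equation in frozen singlets.

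Several tools come from earlier work. Our basis is a form of the Kennedy–Tasaki transformation [11], which Nakamura showed to remove the sign problem in such chains [12]. Sorting states by their first excited bond is in the spirit of the martingale method [13]. The use of polynomial approximation to obtain exact locality follows Ref. [14].

## II. THE SAWTOOTH CHAIN: KINKS AND ANTIKINKS

Triangle $n$ has sites $2n-1,2n,2n+1$. Its *left bond* is $(2n-1,2n)$ and its *right bond* is $(2n,2n+1)$. In units of $3J/2$, the open chain is

$$H_N=\sum_{n=1}^NP_n,\qquad P_n=\tfrac23\,t_n\,(1+\vec S_{2n-1}\cdot\vec T_n).\tag{2.1}$$

Here $P_n$ projects onto spin 3/2, $\vec T_n$ is the spin of the right bond, and $t_n$ projects that bond onto its triplet. State I has singlets on all left bonds, and state II on all right bonds. The ground space is spanned by the $2(N+1)$ kink states, which have I to the left of a free spin at an odd site and II to its right [5,6].

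To *freeze* a bond means to compress $H$ to the subspace where that bond is a singlet. Freezing the right bond of triangle $n$ removes $P_n$ and turns $P_{n+1}$ into $\frac23t_{n+1}$. The mirror statement holds for a left bond. In both cases the chain falls into two independent pieces.

A segment between two frozen bonds has type $(\alpha,\alpha')$, where I denotes a frozen left bond and II a frozen right bond. Type (I,II) is an open chain, and types (I,I) and (II,II) are mirror images. Type (II,I) contains an antikink.

### A change of basis

Label the matrices $1,\sigma_x,\sigma_y,\sigma_z$ by the group $G=\mathbb Z_2\times\mathbb Z_2$, so that $\sigma_{g_1}\cdots\sigma_{g_L}=\vartheta(g)\,\sigma_{g_1+\dots+g_L}$ with a phase $\vartheta$. Let $|g\rangle$ be the singlet with $\sigma_g$ applied to its first spin. For $L$ consecutive right bonds we use the orthonormal basis $\overline{\vartheta(g)}\,|g_1\rangle\cdots|g_L\rangle$. A state is then a function $\psi$ of the *letters* $g_n$.

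Right bond $n$ is a singlet when $\psi$ is supported on $g_n=0$. A singlet on left bond $n$, times $|a\rangle$ on the sites $2n-2,2n+1$, has overlap $-\frac14{\rm tr}[(\sigma_g\sigma_{g'})^\dagger\sigma_a]$ with $|g\rangle|g'\rangle$. Hence left bond $n$ is a singlet exactly when $\psi$ depends on $g_{n-1},g_n$ only through their sum. These two subspaces span the kernel of $P_n$. Therefore

$$P_n\psi=\begin{cases}0,&g_n=0,\\ \psi-\bar\psi,&g_n\ne0,\end{cases}\tag{2.2}$$

where $\bar\psi$ is the mean over the three pairs $(g'_{n-1},g'_n)$ with the same sum and $g_n'\ne0$. Thus $H$ generates a constrained Markov chain, similar to the East model [15].

Call a state of the half-line *local* if all but finitely many left bonds are singlets. Consider the sites $2,\dots,2L$, followed by the singlet $(2L+1,2L+2)$ and a spectator spin. The wave function depends only on $g_1,\dots,g_{L-1}$ and on the conserved sum of all the letters, which takes four values. After removing the spectator, the spin problem is equivalent to **two copies** of the letter problem on functions of $g_1,\dots,g_{L-1}$. We regard these functions as elements of $L^2(G^{\mathbb N})$ with the uniform measure.

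We next sort configurations by their first nonzero letter. Let $\mathcal K$ be the $L^2$ space of sequences $(g_0\ne0,g_1,g_2,\dots)$ with the uniform probability measure. Let $e=1$ be its constant function and $E$ the projector onto $e$. Define $\phi_n\in\mathcal K$ by $\phi_n=(3/4^n)^{1/2}\psi(0,\dots,0,\,\cdot\,)$, with $n-1$ zeros. Then $\|\psi\|^2=\sum_n\|\phi_n\|^2$. Put

$$(C\phi)(a,g_2,\dots)=\tfrac14\sum_{g_0+g_1=a,\ \ g_0,g_1\ne0}\phi(g_0,g_1,g_2,\dots).\tag{2.3}$$

Its adjoint is $C^\dagger\phi=1_{\{g_1\ne0,\,g_0\}}\,\phi(g_0+g_1,g_2,\dots)$, so

$$CC^\dagger=\tfrac12,\qquad Ce=\tfrac12e.\tag{2.4}$$

Let $\Pi$ vanish on $g_1=0$, and otherwise subtract the mean over pairs of nonzero letters with the sum $g_0+g_1$. Its range consists of the states in the range of $P_1$ with both bonds triplets. So $\Pi$ projects these two bonds onto spin 2.

Set $W=\Pi+P_2+P_3+\cdots$, as a closed form on its maximal domain in $\mathcal K$. Local functions are a core, because the conditional expectation $E_r$ onto the first $r\ge2$ letters commutes with every term except $P_r$.

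The squared deviations of three numbers $y,x_1,x_2$ from their mean add up to $\frac23|y-\frac12(x_1+x_2)|^2+\frac12|x_1-x_2|^2$. Applying this in (2.2) gives the exact identity

$$\Big\langle\psi,\sum_{n\ge2}P_n\psi\Big\rangle=\sum_{n\ge1}\Big[\tfrac23\|\phi_{n+1}-C\phi_n\|^2+\langle\phi_n,W\phi_n\rangle\Big].\tag{2.5}$$

For a finite string of letters, the same identity holds with the sum ending at the last letter but one.

In the antikink sector, with II far to the left and I far to the right, the sum in (2.5) runs over all integers. The Fourier transform $\phi_n=e^{iqn}\phi$ gives

$$h(q)=\tfrac23(e^{iq}-C)^\dagger(e^{iq}-C)+W,\qquad\omega(q)=\inf{\rm spec}\,h(q).\tag{2.6}$$

The trial state $e$ reproduces the one-site dispersion of SSWC.

### Lower bounds on the energy

For $S=1$ and $S=3/2$, consider

$$H^{(S)}=Q+P_1+P_2+\cdots,\tag{2.7}$$

where $Q$ projects an extra spin $S$ and site 1 onto total spin $S+\frac12$. These operators arise in two ways.

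* In a chain with a free left end, the position of the first triplet left bond is conserved (compare [7]). The chain is therefore the direct sum of state I and copies of $H^{(1)}$.
* In the spin form of $W$, the combined spin of the initial triplet and the next site is conserved. When it is 1/2 we get a chain with a free left end. When it is 3/2 we get $H^{(3/2)}$.

On the range of $1-Q$, the projection theorem replaces $\vec S_1$ by $-\vec j/(2S+1)$, where $j=S-\frac12$. By (2.1), the compression of $P_1$ to the range of $(1-Q)t_1$ is then at least $\frac23[1-j/(2S+1)]\ge\frac12$.

Now decompose the range of $t_1$ into blocks of dimension at most two, invariant under the projectors $P_1$ and $Q$. In a two-dimensional block where this compression equals $p\ge\frac12$, the matrix $P_1+\frac78Q-\frac3{10}(1-Q)$ has positive diagonal entries and determinant $\frac{47}{40}p-\frac9{16}>0$. The one-dimensional blocks are also positive. Hence

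$$H^{(S)}\ge Q\,(\tfrac18+P_2+P_3+\cdots)+(1-Q)H',\qquad H'=\tfrac3{10}t_1+P_2+P_3+\cdots.\tag{2.8}$$

We estimate $H'$ using (2.5) and the following identity, valid for strictly positive $A$:

$$\min_x\Big[\tfrac23\|y-Cx\|^2+\langle x,Ax\rangle\Big]=\big\langle y,(\tfrac32+CA^{-1}C^\dagger)^{-1}y\big\rangle.\tag{2.9}$$

First take a finite open chain and $A=3/20$. The right side of (2.9) is at least $\frac15\|y\|^2$. Summing over $n$ shows that $H'$ costs at least $\frac1{20}\|\phi_n\|^2$ for each component, in addition to the terms $W$. With (2.8), this proves that **every open chain has gap at least 1/20**.

It also shows that each excited component costs at least $1/20$ plus the Hamiltonian of a shorter, possibly empty, open chain. The spins outside that shorter chain carry $|S^z|\le2$. Induction on $N$ gives

$$H_N\ge\tfrac1{40}\big(|S^z|-\tfrac12\big).\tag{2.10}$$

We need a better bound on the half-line. Let $w\ge0$ be the infimum of $H^{(1)}$ and $H^{(3/2)}$ over normalized local states, and let $w'=\min(w,\frac1{10})$. The decompositions above give $W\ge w'(1-E)$.

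Put $K=\frac15E+\frac3{10}(1-E)$ and $A=\frac1{10}E+\frac3{10}(1-E)$. Then $K+W-w'\ge A$, and by (2.4),

$$\tfrac32+CA^{-1}C^\dagger=\tfrac{29}6E+\tfrac{19}6(1-E)<\tfrac{30}6E+\tfrac{20}6(1-E)=K^{-1}.$$

The inequality is strict, so it survives replacing $A$ by $A-\delta$ for some $0<\delta<1/40$. Thus

$$\tfrac23\|y-Cx\|^2+\langle x,(W-w'-\delta)x\rangle\ge\langle y,Ky\rangle-\langle x,Kx\rangle.\tag{2.11}$$

In (2.5) the right side telescopes. Since $K\le\frac3{10}$, we obtain $H'\ge w'+\delta$. Then (2.8) gives $w\ge w'+\delta$, which forces $w'=\frac1{10}$. Taking also $y=e^{iq}x$ in (2.11), we conclude that

$$W\ge\tfrac1{10}(1-E),\qquad\omega(q)>\tfrac1{10}.\tag{2.12}$$

Moreover, **segments of types (I,I) and (II,II) have a unique ground state and gap at least 1/10**.

### The antikink band

By (2.4) and (2.12), on vectors orthogonal to $e$,

$$h(q)\ge\theta\equiv\tfrac1{10}+\tfrac23(1-2^{-1/2})^2=0.1571\ldots\tag{2.13}$$

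So $h(q)$ has at most one level below $\theta$.

The function $e'=2C^\dagger e-e$ takes the values $\pm1$, is orthogonal to $e$, and satisfies $Ce'=e/2$. Only $P_2$ contributes to $\langle e',We'\rangle$, which equals $\frac34\cdot\frac89=\frac23$. On the span of $e,e'$, the matrix of $h(0)$ has diagonal entries $\frac16,\frac32$ and off-diagonal entry $-\frac16$. This recovers the five-site bound of SSWC:

$$\Delta\equiv\omega(0)\le\tfrac16(5-\sqrt{17})=0.1461\ldots<\theta.\tag{2.14}$$

Near $q=0$, therefore, $\omega(q)$ is an isolated simple eigenvalue, with an analytic normalized eigenvector $u_q$. The function $\omega$ is even, by complex conjugation, and is Lipschitz on the whole circle.

We now locate its minimum. Call a replacement in (2.2) an *internal move* if it keeps $g_0\ne0$. Let $W_0$ be the symmetric Markov generator that makes each internal move at rate 1/3. Expanding (2.6) gives

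$$h(q)=\tfrac23+V+W_0-\tfrac23(e^{-iq}C+e^{iq}C^\dagger),\qquad V=\tfrac13\,1_{\{g_1\ne0,\,g_0\}}.$$

Since $W_0\ge\frac23W$, a bounded function invariant under internal moves is constant. The operator $C$ preserves positivity, so

$$\begin{aligned}\langle\phi,h(q)\phi\rangle-\langle|\phi|,h(0)|\phi|\rangle={}&\int\Big[|\phi(x)\phi(x')|-{\rm Re}\,\overline{\phi(x')}\phi(x)\Big]d\nu_0\\&+\int\Big[|\phi(x)\phi(x')|-{\rm Re}\,e^{-iq}\,\overline{\phi(x')}\phi(x)\Big]d\nu_1.\end{aligned}\tag{2.15}$$

The positive measures $\nu_0$ and $\nu_1$ run over pairs related by internal moves and by $C$, respectively. Both integrands are nonnegative. Hence $\omega(q)\ge\Delta$, and we may take $u_0\ge0$.

The kernel of $W_0$ consists of the constants, so $(W_0+1)^{-1}$ improves positivity [16]. The eigenvalue equation gives $(W_0+1)u_0\ge\Delta u_0$. Thus $u_0>0$ almost everywhere.

Suppose that $\omega(q)=\Delta$. The eigenvector then has modulus $u_0$, and both integrals in (2.15) vanish. The first makes its phase constant, and the second then gives $e^{iq}=1$.

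Suppose next that $\omega''(0)=0$. For $\phi=u_q$, the left side of (2.15) is $O(q^4)$. Along $q=2^{-j}$, the phase of $u_q$ is $qF+o(q)$ almost everywhere, where $F={\rm Im}(\partial_qu_q|_{q=0})/u_0$. Divide (2.15) by $q^2$ and apply Fatou's lemma. We find $F(x)=F(x')$ for internal moves and $F(x)=F(x')+1$ for the moves of $C$. The first relation makes $\arctan F$ constant, which contradicts the second. This proves part (a).

Finally, the antikink has a finite size. Put $v_r=(E_r-E_{r-1})u_q$ and $\tau_r=\|(1-E_r)u_q\|^2$. Only $P_r$ and $C^\dagger$ contribute to $(1-E_r)hE_r$. They connect only $v_r$ to $v_{r+1}$, with norm less than 2. Testing the eigenvalue equation against $(1-E_r)u_q$ and using (2.13), we get

$$(\theta-\omega(q))\,\tau_r\le2\|v_r\|\,\|v_{r+1}\|\le\tau_{r-1}-\tau_{r+1}.$$

So $\tau_r$ decays exponentially, uniformly for small $q$. Testing against $E_ru_q$ then shows that the normalized truncation $u_q^{(r)}$ satisfies

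$$\langle u^{(r)}_q,h(q)u^{(r)}_q\rangle=\omega(q)+O(e^{-{\rm const}\cdot r}).\tag{2.16}$$

## III. THE SAWTOOTH CHAIN: THERMODYNAMICS

Put $\beta=3J/2k_BT$ and $b=\mu B/k_BT$, and define

$$p(\beta,b)=\lim_{N\to\infty}\frac1N\log{\rm Tr}\,e^{-\beta H_N+2bS^z},\qquad z(\beta)=\int_{-\pi}^\pi\frac{dq}{2\pi}e^{-\beta\omega(q)}.$$

Then $f=-k_BTp$, and the limit does not depend on the boundary conditions. Fix a large $\beta$ and a real $b$ with $|b|\le\eta\beta$, where $\eta$ is a small constant. Let

$$\ell=\lceil\exp\beta^{1/3}\rceil,\qquad\epsilon=\ell^{-1/2}.$$

We shall prove that $p$ extends analytically to the complex region $|\beta'-\beta|\le1$, $|b'-b|\le\frac12$, and that there

$$p(\beta',b')=2\cosh b'\,\sqrt{z(\beta')}\;[1+O(\epsilon)].\tag{3.1}$$

By Cauchy's estimates, each derivative of the error is then $O(\epsilon\sqrt{z(\beta)}\cosh b)$. In this region, part (a) and Laplace's method give $z(\beta')=(m/2\pi\beta')^{1/2}e^{-\beta'\Delta}[1+O(1/\beta)]$. Thus (3.1) implies (1.1) and (1.2).

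We write $c=2\cosh b'$, so that $|c|\ge1$, and $z=z(\beta')$. The symbol $\tilde O(e^{-\beta\lambda})$ denotes a quantity bounded by $\exp[-\beta\lambda+o(\beta)+{\rm const}\,|b|]$. The constant is independent of $\eta$, so strict inequalities between exponents persist when $\eta$ is small.

### Counting states

Let $Z_N(\beta)={\rm Tr}\,e^{-\beta H_N}$. It increases with $N$, by freezing the last bond. Deleting one triangle gives $Z_{N+N'+1}\le2Z_NZ_{N'}$.

If $Z_N(\beta)\le4(N+1)$, the gap $1/20$ implies

$$Z_{2N+1}(\beta+\gamma)\le2(2N+2)+32(N+1)^2e^{-\gamma/20}\le4(2N+2)$$

for $\gamma=20\log[8(N+1)]$. Starting from $Z_0=2$ and doubling, we find $Z_N(\beta_*)\le8(N+1)$ for all $N\le{\rm const}\cdot\ell$, with $\beta_*=O(\log^2\ell)=o(\beta)$.

Up to spectator spins, any segment with any frozen bonds is a compression of an open chain with at most two more triangles. It therefore obeys the same trace bounds. It also obeys (2.10), which gives $2|b'S^z|\le|b'|+80|b'|H$. Two consequences follow.

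* For at most ${\rm const}\cdot\ell$ triangles, the levels at or above a fixed $\lambda$ contribute $\tilde O(e^{-\beta\lambda})$ to the partition function.
* For at most $k\ell$ triangles, with $k$ arbitrary,

$${\rm Tr}\,e^{-\frac12({\rm Re}\,\beta')H+2({\rm Re}\,b')S^z}\le e^{|b'|}({\rm const}\cdot\ell)^{k+1}.\tag{3.2}$$

### Short segments

*Junction* $j$ consists of two bonds: the left bond of triangle $j\ell$ (type I) and the right bond of triangle $j\ell+1$ (type II). One site lies between them.

Let $M_k(\alpha,\alpha')$ be ${\rm Tr}\,e^{-\beta'H+2b'S^z}$ for the segment between the frozen bond $\alpha$ of junction 0 and the frozen bond $\alpha'$ of junction $k$. For each fixed $k$, we claim that

$$M_k=\begin{pmatrix}1+\tilde O(e^{-\beta/10})&c(k\ell+1)+\tilde O(e^{-\beta/20})\\ c\,k\ell\,z\,[1+O(\epsilon)]&1+\tilde O(e^{-\beta/10})\end{pmatrix}.\tag{3.3}$$

Three entries follow from the gaps of Section II and the counting above. It remains to treat type (II,I), which has $L=k\ell-2$ triangles. Its letter problem is (2.5) with the extra term $\frac23\|\phi_1\|^2$, on functions of $L-1$ letters. This is the antikink form restricted to sequences with $\phi_n=0$ for $n\le0$. Denote its levels by $\lambda_1\le\lambda_2\le\cdots$.

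The $L$ functions $1_{\{g_1=\dots=g_{n-1}=0\}}$, $1\le n\le L$, describe one free spin between II and I, and so have spin 1/2. On their orthogonal complement every $\phi_n$ is orthogonal to $e$, and the energy is at least $\theta$, as in (2.13). Hence there are at most $L$ levels $\lambda_j<\theta$, and each is a spin 1/2 doublet of the spin problem. Thus

$$M_k({\rm II,I})=c\sum_{\lambda_j<\theta}e^{-\beta'\lambda_j}+\tilde O(e^{-\beta\theta}).\tag{3.4}$$

To bound these levels from below, impose the single condition $\psi(0,\dots,0)=0$. Then $\phi_n$ is supported on $1\le n<L$, and the form embeds in a ring of length $L$. That ring is the direct sum of the $h(q)$ with $q\in2\pi\mathbb Z/L$.

Arrange $\Delta$ and the $L$ numbers $\min(\omega(q),\theta)$ in increasing order as $\lambda'_1,\dots,\lambda'_{L+1}$. The min-max principle gives $\min(\lambda_j,\theta)\ge\lambda'_j$. Since $\omega$ is Lipschitz, a Riemann sum gives

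$$\sum_je^{-\beta'\lambda_j'}=Lz\,[1+O(\epsilon)].\tag{3.5}$$

For the opposite bound we use coherent states, following Berezin and Lieb [17]. Let $r=\lfloor L^{2/5}\rfloor$. Choose a real function $\xi$ supported on $[-r,r]$, with $\sum\xi(n)^2=1$ and $\sum[\xi(n+1)-\xi(n)]^2=O(r^{-2})$. Define $\psi_{y,q}$ by

$$\phi_n=\xi(n-y)\,e^{iqn}\,u_q^{(r)},$$

for $q$ in a fixed small interval around 0 and $r<y\le L-2r$.

These unit vectors lie in the segment. By (2.5) and (2.16), their energy is $\omega(q)+O(r^{-2})$. Parseval's identity gives $\sum_y\int\frac{dq}{2\pi}|\psi_{y,q}\rangle\langle\psi_{y,q}|\le1$. For $\beta''={\rm Re}\,\beta'$, Jensen's inequality therefore yields

$$\sum_je^{-\beta''\lambda_j}\ge Lz(\beta'')[1-O(\epsilon)].\tag{3.6}$$

For $\lambda\ge\lambda'$ we have $|e^{-\beta'\lambda'}-e^{-\beta'\lambda}|\le2(e^{-\beta''\lambda'}-e^{-\beta''\lambda})$. Apply this to $\min(\lambda_j,\theta)$ and $\lambda_j'$, and sum over $j\le L+1$. By (3.6) and (3.5) at $\beta''$, the total is $O(L|z|\epsilon)$. Together with (3.4) and (3.5), this proves (3.3).

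### An exact renewal equation

Let $\sigma$ be any subset of the bonds of the junctions $1,\dots,k-1$. Let $H_\sigma$ be the segment Hamiltonian with these bonds frozen. Extend $F_\sigma=e^{-\beta'H_\sigma}$ by zero outside the frozen subspace, and define

$$\mathcal R=\sum_\sigma(-1)^{|\sigma|}F_\sigma,\qquad R_k(\alpha,\alpha')={\rm Tr}\,(\mathcal R\,e^{2b'S^z}).\tag{3.7}$$

Group the terms with $\sigma\neq\emptyset$ by the last junction that contains a frozen bond. The trace factorizes at that junction. If both of its bonds are frozen, the free spin between them contributes a factor $c$. Hence

$$M_k=R_k+\sum_{j=1}^{k-1}R_j\,\Gamma\,M_{k-j},\qquad\Gamma=\begin{pmatrix}1&-c\\0&1\end{pmatrix}.\tag{3.8}$$

The central estimate is that, for large $\beta$ and **all** $k\ge2$,

$$|R_k(\alpha,\alpha')|\le e^{|b'|}\,e^{-\beta k/1500}.\tag{3.9}$$

To prove it, put $\nu=k-1$ and $\rho=\lfloor\ell/5\rfloor$. The *inner window* of a junction consists of its two triangles and $\rho$ more on each side. The *outer window* has a further $\rho$ on each side. Different outer windows share no sites.

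Let $\mathcal G_{\sigma,j}$ project onto the ground space of inner window $j$, with its bonds in $\sigma$ frozen. Within the frozen subspace, define two projectors:

* $Y_\sigma$ projects onto states in which at least $\nu/2$ inner windows are excited.
* $Y_\sigma^+$ projects onto states in which at least $\nu/4$ outer windows are excited.

A frozen window splits into pieces of types (I,I), (I,II) and (II,II), so its gap is at least $1/20$. Therefore

$$H_\sigma\ge\frac\nu{80}\,Y^+_\sigma.\tag{3.10}$$

*Polynomial approximation.* The spectrum of $H_\sigma$ lies in $[0,k\ell]$. On the ellipse $\lambda=\frac12k\ell[1-\cos(t+iy)]$, with $0<y\le1$, we have $|e^{-\beta'\lambda}|\le e^{\beta k\ell y^2}$. Bernstein's theorem [18] then supplies a polynomial of degree $d$ with uniform error at most $(2/y)\,e^{\beta k\ell y^2-dy}$.

Take the largest $d<\nu\rho/4$, so that $d\ge k\ell/50$, and take $y=1/(100\beta)$. For large $\beta$ the error is at most $e^{-\beta k}$. Call this polynomial $\pi$.

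Expand $\pi(H_\sigma)$ into monomials in the compressed $P_n$. In any monomial, fewer than $\nu/4$ outer windows contain $\rho$ or more factors. Call the other windows *sparse*.

*States with many excited windows.* Suppose that an outer window is sparse and is unexcited in some vector. On each side of the inner window there is a triangle of the outer window that is absent from the monomial. The factors between these two triangles commute with all remaining factors, so they may be applied first. If any such factor is present, it annihilates the vector. If none is present, the monomial does not touch the inner window, which stays unexcited.

Counting windows, we obtain $Y_\sigma\,\pi(H_\sigma)(1-Y^+_\sigma)=0$.

Let $\Lambda$ be the spectral projector of $H_\sigma$ onto $[0,\nu/320]$. By (3.10), $\|\Lambda Y_\sigma^+\|\le\frac12$. Omitting the index $\sigma$, write

$$YF=YF(1-Y^+)+YF\Lambda Y^++YF(1-\Lambda)Y^+.$$

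The three terms have norms at most $e^{-\beta k}$, $\frac12\|YF\|$ and $e^{-(\beta-1)\nu/320}$. Consequently,

$$\|Y_\sigma F_\sigma\|\le4e^{-(\beta-1)\nu/320}.\tag{3.11}$$

*States with few excited windows.* Consider one inner window, with unfrozen ground projector $\mathcal G$. Let $\mathcal A$ project onto singlets on all its left bonds up to and including the junction's type I bond. Let $\mathcal B$ project onto singlets on all its right bonds from the junction's type II bond onward. These two projectors commute with each other and with $\mathcal G$.

In a ground state, a frozen left bond forces singlets on all earlier left bonds, and the mirror statement holds for right bonds. So the four possible projectors $\mathcal G_{\sigma,j}$ are $\mathcal G$, $\mathcal{GA}$, $\mathcal{GB}$ and $\mathcal{GAB}$. Every kink state is fixed by $\mathcal A$ or by $\mathcal B$. Their alternating sum is therefore

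$$\mathcal G(1-\mathcal A)(1-\mathcal B)=0.\tag{3.12}$$

Expand $1-Y_\sigma$ according to the set of unexcited inner windows, which has more than $\nu/2$ elements. For each such set and each monomial, choose a sparse window $j$ in the set. On each side of junction $j$, some triangle of its inner window is absent from the monomial.

A factor between these two triangles can be moved to the left, where $\mathcal G_{\sigma,j}$ annihilates it. If there is no such factor, the monomial does not touch the junction. The term then depends on the bonds frozen at $j$ only through $\mathcal G_{\sigma,j}$, and it cancels by (3.12). Hence

$$\sum_\sigma(-1)^{|\sigma|}(1-Y_\sigma)\,\pi(H_\sigma)=0.$$

Combining this with (3.11), we find $\|\mathcal R\|\le5\cdot4^\nu e^{-(\beta-1)\nu/320}$.

*The trace.* In each sector of fixed $S^z$,

$${\rm Tr}|\mathcal R|\le\|\mathcal R\|^{1/2}\,{\rm Tr}|\mathcal R|^{1/2}\le\|\mathcal R\|^{1/2}\sum_\sigma{\rm Tr}|F_\sigma|^{1/2}.$$

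The second step uses the inequality ${\rm Tr}|X+X'|^{1/2}\le{\rm Tr}|X|^{1/2}+{\rm Tr}|X'|^{1/2}$ [19]. Sum over the sectors with weights $e^{2({\rm Re}\,b')S^z}$ and apply (3.2). Since $\nu\ge k/2$ and $\ell=e^{o(\beta)}$, we obtain (3.9).

### The free energy

Define the generating functions $U(x)=\sum_{k\ge1}R_k\Gamma x^k$ and $X(x)=\sum_{k\ge1}M_k\Gamma x^k$. Equation (3.8) says that

$$1+X(x)=[1-U(x)]^{-1}.\tag{3.13}$$

By (3.9), $U$ is analytic on $|x|\le2$.

Put $s=\ell c\sqrt z$, and conjugate all matrices by ${\rm diag}(1,z^{-1/2})$. Since $\Delta/2<1/10$, the diagonal errors in (3.3) are much smaller than $|s|\epsilon$. Also $|s|\ll\epsilon$. For $k\le1500$, Eq. (3.3) thus becomes

$$M_k\Gamma=(1+s\sigma_x)^k+O(|s|\epsilon).$$

By (3.8), $R_k\Gamma$ is a fixed polynomial in $M_1\Gamma,\dots,M_k\Gamma$. For $k\ge2$ it vanishes when these are the successive powers of one matrix. Hence $R_k\Gamma=O(|s|\epsilon)$ for $2\le k\le1500$. The remaining terms of $U$ add up to $\tilde O(e^{-\beta(1-\Delta/2)})$, by (3.9). We conclude that

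$$U(x)=x\,(1+s\sigma_x)+O(|s|\epsilon),\qquad|x|\le2.\tag{3.14}$$

Diagonalize $\sigma_x$ and apply Rouché's theorem. The function $\det[1-U(x)]$ has exactly two zeros in this disc. They are simple, are analytic in $(\beta',b')$, and lie at

$$x_\pm=1\mp s\,[1+O(\epsilon)].$$

For real parameters, $x_+$ is real and is the zero nearer the origin. It is a pole of the (I,I) entry of (3.13), because the numerator there is $s[1+O(\epsilon)]\ne0$. That entry equals $1+\sum_kM_k({\rm I,I})x^k$, whose radius of convergence is $e^{-\ell p}$. Therefore

$$p=-\ell^{-1}\log x_+=c\sqrt z\,[1+O(\epsilon)].$$

The same expression gives the analytic continuation. This proves (3.1) and completes the proof of the theorem.

To summarize, the gas formula of SSWC, taken per triangle, is correct to all orders in $T$ once the exact dispersion is inserted. With the one-site dispersion it underestimates $\chi$ by an exponentially large factor, since $\Delta<J/4$. The specific heat carries the power $T^{-7/4}$, in place of the $T^{-2}$ of a Schottky form. In a fixed weak field the activation energy is $\Delta/2-|\mu B|$.

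We have not proved that $\Delta$ equals the spectral gap, nor computed $\Delta$, $m$ or the largest allowed $h_0$. In particular, a kink-antikink bound state between $3J/20$ and $\Delta$ is not excluded. The proof shows that such a state would not affect (1.1), because its energy would exceed $\Delta/2$.

For materials, the theorem places the activation energy of the susceptibility of an ideal sawtooth chain between $0.075J$ and $0.110J$. It also predicts that $\mu^2C_VT/\chi\to\Delta^2/4$, independently of the mass. These relations test the model with equal couplings. The NMR relaxation rate discussed by SSWC is a dynamical quantity and lies outside our analysis, as do the unequal couplings later proposed for $YCuO_{2.5}$ [8].
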